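\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Symmetric $2$-$(v,k,\lambda)$ designs with $k/v$\\ dense in the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fraction $\rho\in(0,1)$ whose denominator is a prime power,
we construct an infinite family of symmetric $2$-$(v,k,\lambda)$ designs
with $k/v\to\rho$. Hence the ratios $k/v$ of symmetric designs are dense
in $[0,1]$. The proof combines matrices over a group ring, weighing
matrices and a decomposition theorem for complete graphs.
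We also derive infinite families of exceptional quasi-symmetric designs
from subspace designs.
\end{abstract}

\section{Introduction}

A \emph{$2$-$(v,k,\lambda)$ design} consists of $v$ points and a family of
$k$-sets of points, the \emph{blocks}, with any two points lying together in
exactly $\lambda$ blocks. We write $b$ for the number of blocks and $r$ for
the number of blocks on a point. Incidence matrices have rows indexed by
blocks and columns indexed by points. The design is \emph{symmetric} if
$b=v$, or equivalently, if any two blocks meet in the same number of points.
It is \emph{quasi-symmetric} if exactly two intersection sizes $x<y$ occur.

Neumaier~\cite{N} singled out four classes of quasi-symmetric designs.
The first consists of the multiples of symmetric designs. The others come
from Steiner systems, strongly resolvable designs and residuals of biplanes.
Designs outside these classes and their complements are called
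\emph{exceptional}. The basic question is which parameters occur
(see~\cite{BVM} and~\cite{SS}). Harada~\cite{H} recently excluded the
smallest open exceptional case, $2$-$(33,15,35)$. We consider the question
for large $v$, where it is open already for the first class: for which ratios
$k/v$ are there symmetric designs?

Let $\rho\in(0,1)$ be rational and let $u$ be an integer. We study the
parameters
\begin{equation}\label{eq:par}
 v=\frac{u(u-1+2\rho)}{\rho(1-\rho)},\quad
 k=\frac{u(u+\rho)}{1-\rho}\quad\text{and}\quad
 \lambda=\frac{\rho u(u+1)}{1-\rho}.
\end{equation}
They satisfy $k-\lambda=u^2$, and $k/v\to\rho$ as $|u|\to\infty$.
Several classical families have this form:
\begin{itemize}
\item the Menon designs, with $\rho=1/2$;
\item the designs of Wallis~\cite{W} and McFarland~\cite{Mc}, with $\rho=1/q$
for a prime power $q$;
\item those of Spence~\cite{Sp} and of Davis and Jedwab~\cite{DJ}, with
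$\rho=1/3$ and $\rho=1/4$, respectively;
\item those of Chen~\cite{Ch}, with $\rho=(q-1)/(2q)$ for certain prime
powers $q$.
\end{itemize}
Further families, including those of Ionin, are described in~\cite{IS}.
We know of no earlier result showing that the ratios $k/v$ of symmetric
designs are dense in any interval. Our main result is the following.

\begin{thm}\label{main}
Let $q$ be a prime power, let $s$ be an integer with $2\le s\le q-2$, and put
$\rho=s/q$. Then there is a positive integer $u_0$ such that a symmetric
design with parameters~\eqref{eq:par} exists for every $u=\pm u_0q^j$ with
$j\ge0$.
\end{thm}

The fraction $s/q$ need not be reduced. Thus the theorem covers every
$\rho\in(0,1)$ with prime power denominator, and we obtain the following
corollary.

\begin{cor}\label{cor:dense}
For every real number $\rho\in[0,1]$, there is a sequence of symmetric
$2$-$(v,k,\lambda)$ designs with $v\to\infty$ and $k/v\to\rho$.
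\end{cor}

\begin{rem}
For example, $\rho=2/7$ gives infinitely many symmetric designs with parameters
$\bigl(7u(7u-3)/10,\ u(7u+2)/5,\ 2u(u+1)/5\bigr)$.
For $u=4$ these are the parameters $(70,24,8)$ of the sporadic design
in~\cite{JT}. Our $u_0$ is very large, and the proof gives no small examples.
\end{rem}

Quasi-symmetric designs are discussed in Section~\ref{sec:other}.

\section{Preliminaries}

As in~\cite{Mc} and~\cite{W}, we assemble an incidence matrix from square
submatrices indexed by a vector space over $\FF_q$. Each submatrix is
described by two linear forms and a subset of $\FF_q$. Most of our subsets
have $s$ elements. The others have $s+1$ or $s-1$ elements, according to the
signs of a weighing matrix. This section sets up the language for such a
construction. We write $I$ and $J$ for identity and all-ones matrices.

\subsection{Arrays}

Let $G$ be the additive group of $\FF_q$. The letter $\chi$ always denotes a
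\emph{nontrivial} complex character of $G$. We regard a subset $D\subseteq G$
as an element of the group ring $\ZZ[G]$, so that
$\chi(D)=\sum_{d\in D}\chi(d)$.

An \emph{array} of order $n$ is an $n\times n$ matrix whose entries are
subsets of $G$. Its \emph{support} is the $(0,1)$-matrix marking the nonempty
entries. An array is \emph{thin} if every entry has at most one element.
Products are computed in $\ZZ[G]$, and $I$ is regarded as a thin array with
diagonal entries $\{0\}$. A Kronecker product of arrays is again an array if
at most one factor is not thin. We obtain $A^*$ from $A$ by transposing and
replacing each entry $D$ by $\{-d\mid d\in D\}$. Then $\chi(A^*)$ is the
conjugate transpose $\chi(A)^*$.

An array $A$ has \emph{norm} $\nu$, where $\nu$ is a function of $\chi$, if
\[
 \chi(A)\chi(A)^*=\nu(\chi)I\quad\text{for every }\chi.
\]
Since $A$ is square, $A^*$ and $A^T$ then have norm $\nu$ as well. Norms
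multiply under Kronecker products. They are unchanged by permuting rows or
columns, and by taking direct sums of arrays of equal norm.

Parseval's identity gives $\sum_\chi|\chi(D)|^2=|D|(q-|D|)$. Hence, if $A$ has
constant norm $\nu$, the entries $D$ of any row or column satisfy
\begin{equation}\label{eq:parseval}
 \sum_D |D|(q-|D|)=(q-1)\nu.
\end{equation}

For $n=q^e$ with $e\ge0$, let $F_n$ be the array indexed by $\FF_q^e$ whose
$(\xi,\zeta)$-entry is $\{\xi\cdot\zeta\}$. It is thin, with support $J$ and
norm $n$.

\subsection{Two theorems on graphs}

\begin{thm}[Sauer and Spencer~\cite{SaSp}]\label{thm:SS}
Two graphs on $n$ vertices with maximum degrees $\Delta_1$ and $\Delta_2$ can
be placed edge-disjointly in $K_n$ if $2\Delta_1\Delta_2<n$.
\end{thm}

The next statement is the case of complete graphs in~\cite[Theorem~1.4]{EJ}.
Its proof relies on the work of Keevash~\cite{K}.

\begin{thm}[Ehard and Joos~\cite{EJ}]\label{thm:EJ}
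For every $\alpha>0$, the following holds for all sufficiently large $n$.
Let $\mathcal H$ be a collection of regular graphs on $n$ vertices, each of
degree at most $1/\alpha$, with $\binom n2$ edges in total. Suppose that at
least $\alpha n$ members of $\mathcal H$ each have at least $\alpha n$ vertices
in components of order at most $1/\alpha$. Then the edge set of $K_n$
decomposes into copies of the members of $\mathcal H$, one copy of each.
\end{thm}

\subsection{Weighing matrices}

For a nonzero integer $R$, an \emph{$R$-matrix} is a square $(0,\pm1)$-matrix
$E$ with $EE^T=R^2I$ and with all row sums equal to $R$. Since $E^TE=R^2I$,
the column sums equal $R$ too. Thus, for $\eps=\pm1$, every row and column has
exactly $(R^2+\eps R)/2$ entries equal to $\eps$.

\begin{lem}\label{lem:product}
\begin{enumerate}
\item[\rm(i)] Let $\mu,\nu_1,\nu_2$ be positive integers. If thin arrays of
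norms $\nu_1$ and $\nu_2$ exist in all sufficiently large orders divisible by
$\mu$, then so do thin arrays of norm $\nu_1\nu_2$.
\item[\rm(ii)] For every nonzero integer $R$, there are $R$-matrices of all
sufficiently large orders.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $T_1$ and $T_2$ be such arrays of the same large order.
By~\eqref{eq:parseval}, $T_i$ has $\nu_i$ nonempty entries in each row and
column. Join two columns of $T_1$ if both are nonempty in some row, and join
two rows of $T_2$ if both are nonempty in some column. These graphs have
degrees less than $\nu_1^2$ and $\nu_2^2$. By Theorem~\ref{thm:SS}, we may
permute the rows of $T_2$ so that the graphs share no edge. Then each entry of
$T_1T_2$ is a sum with at most one nonzero term. Hence $T_1T_2$ is a thin array
of norm $\nu_1\nu_2$.

(ii) The same argument multiplies an $R_1$-matrix and an $R_2$-matrix of large
order to give an $R_1R_2$-matrix. Since $\pm I$ is a $(\pm1)$-matrix, we may
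assume that $R=p$ is a prime. By taking direct sums, it suffices to find
$p$-matrices of two coprime orders.

By~\cite{WW}, there is a circulant $(0,\pm1)$-matrix $E$ of order $p^2+p+1$
with $EE^T=p^2I$. One of $\pm E$ is a $p$-matrix. For $p=2$, the second matrix
is $J-2I$ of order $4$.

For odd $p$, we use the well-known regular form of the Paley conference matrix
$C$ of order $p^2+1$. This matrix is indexed by $\{\infty\}\cup\FF_{p^2}$. It
has zero diagonal, ones elsewhere in the row and column $\infty$, and
$(\xi,\zeta)$-entry $\eta(\xi-\zeta)$, where $\eta$ is the quadratic character.
Put $f(\infty)=1$, let $f=1$ on $(p+1)/2$ additive cosets of $\FF_p$, and let
$f=-1$ on the others. The sum of $\eta$ is $p-1$ over $\FF_p$ and $-1$ over
every other coset. It follows that $Cf=pf$. Thus
$\operatorname{diag}(f)\,C\operatorname{diag}(f)$ is a $p$-matrix of order
$p^2+1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

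In this section, $q$ and $s$ are fixed as in Theorem~\ref{main}.

\subsection{Arrays with prescribed entries}

The usual two-block construction of weighing matrices (see~\cite{GS}) needs a
minus sign. In general, no element of $G$ is sent to $-1$ by every $\chi$.
The following lemma supplies a substitute. It is proved in
Appendix~\ref{app} by means of Gauss sums of opposite signs, a device that
also underlies Butson's generalized Hadamard matrices~\cite{Bu}.

\begin{lem}\label{lem:U}
There are thin arrays $U_1,U_2,U_3,U_4$ of order $q^2$, each with support $J$
and norm $q^2$, such that
\[
 \chi(U_1)\chi(U_3)^*+\chi(U_2)\chi(U_4)^*=O\quad\text{for every }\chi.
\]
\end{lem}

For arrays $A$ and $B$ of orders $a$ and $n$, define the array
\begin{equation}\label{eq:circ}
 A\circ B=
 \begin{pmatrix}
 I_a\otimes B\otimes U_1& A\otimes I_n\otimes U_2\\
 A^*\otimes I_n\otimes U_3& I_a\otimes B^*\otimes U_4
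 \end{pmatrix}
\end{equation}
of order $2anq^2$. If the support of $B$ is symmetric and contains the
diagonal, then the same is true of $A\circ B$.

\begin{lem}\label{lem:circ}
If $A$ and $B$ have norms $\nu_A$ and $\nu_B$, then $A\circ B$ has norm
$q^2(\nu_A+\nu_B)$.
\end{lem}

\begin{proof}
Both diagonal blocks of the Hermitian matrix $\chi(A\circ B)\chi(A\circ B)^*$
equal $q^2(\nu_A(\chi)+\nu_B(\chi))I$. The upper right block is
\[
 \chi(A)\otimes\chi(B)\otimes
 \bigl(\chi(U_1)\chi(U_3)^*+\chi(U_2)\chi(U_4)^*\bigr)=O.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:list}Let $D_1,\ldots,D_t$ be subsets of $G$ of a common size $s'>0$. Then there is
an array of norm $q^{2(t-1)}\sum_{i=1}^t|\chi(D_i)|^2$ such that
\begin{enumerate}
\item[\rm(a)] every nonempty entry has size $s'$,
\item[\rm(b)] the support is symmetric and contains the diagonal, and
\item[\rm(c)] the order divides a power of $2q$.
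\end{enumerate}
\end{lem}

\begin{proof}
Put $A_1=(D_1)$ and $A_i=A_{i-1}\circ(D_iF_{q^{2(i-2)}})$ for $i\ge2$.
By Lemma~\ref{lem:circ} and induction, $A_t$ is as required.
\end{proof}

\begin{lem}\label{lem:base}
There are a positive integer $c$ and arrays $B_{-1},B_0,B_1$ of constant norm
$c^2$ such that $B_\eps$ satisfies {\rm(a)--(c)} with $s'=s+\eps$.
\end{lem}

\begin{proof}
Summing over all subsets $D$ of size $s+\eps$, we have
\[
 \sum_D|\chi(D)|^2=q\binom{q-2}{s+\eps-1}>0.
\]
Repeat each of these three lists of subsets so that the three sums become the
same perfect square. Lemma~\ref{lem:list} gives three arrays whose norms are
this square times even powers of $q$. Kronecker products with suitable arrays
$F_n$ make the norms equal and preserve (a)--(c).
\end{proof}

Fix these arrays. Let $n_0$ be the order of $B_0$, and let $S_\eps$ be the
support of $B_\eps$. By~\eqref{eq:parseval}, all row and column sums of
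$S_\eps$ are equal.

A \emph{copy} of a $(0,1)$-matrix $S$ in a rectangular grid is given by
injections $\sigma$ and $\tau$ of the rows and columns of $S$ into those of the
grid. It \emph{covers} the cells $(\sigma(i),\tau(i'))$ with $S_{ii'}=1$.
A \emph{tiling} of a set of cells covers each of them exactly once and covers
nothing else. Results like the next one are due to H\"aggkvist~\cite{Ha};
we include a proof.

\begin{lem}\label{lem:tile}
There is a positive integer $g$ such that the $g\times g$ grid can be tiled
with copies of $S_1$, and also with copies of $S_{-1}$.
\end{lem}

\begin{proof}
Let $S$ be one of these matrices, of order $n$ and with column sums $t$. It
suffices to tile some rectangle with copies of $S$, since we can then take for
$g$ a common multiple of the side lengths.

The rows of the rectangle are $\{1,\ldots,tn\}$. Let
$Y_i\subseteq\{1,\ldots,n\}$ be the set of positions of the ones in column $i$
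of $S$. Choose a permutation $\pi_i$ of $\{1,\ldots,tn\}$ consisting of $t$
cycles of length $n$, each containing one element of $Y_i$. The columns of the
rectangle are the pairs $(i,\sigma\langle\pi_i\rangle)$, where $1\le i\le n$
and $\sigma\langle\pi_i\rangle$ is a left coset in the symmetric group of
degree $tn$.

Each permutation $\sigma$ defines a copy of $S$, which sends row $i$ to
$\sigma(i)$ and column $i$ to $(i,\sigma\langle\pi_i\rangle)$. In this column,
the copies cover the sets $\sigma\pi_i^e(Y_i)$ for $0\le e<n$. These sets
partition the rows.
\end{proof}

\subsection{Arrays of large norm}

We need arrays of a norm $R^2$ in all large orders divisible by some modulus,
and this modulus must itself divide $R$. We arrange for $R$ to grow doubly
exponentially with a parameter $l$, while the modulus grows only exponentially.

By the theorems of Dirichlet and Paley, there is a Hadamard matrix whose order
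$h_0$ is divisible by $2gqs(q-s)$. Put $z=h_0q^{2(h_0-1)}$. Applying
Lemma~\ref{lem:list} to lists of singletons, we obtain thin arrays of norms $z$
and $(z-1)q^{2(z-2)}$. Let $\mu_1$ and $\mu_2$ be their orders, and put
$\mu=2q^2\mu_1\mu_2$. For $l\ge1$, define
\[
 w=q^{2(l+z-2)},\quad h=h_0^{2(l+z-1)},\quad \Lambda=2\mu n_0^2h
 \quad\text{and}\quad R=\pm c\,q^{l+z-1}z^{2^{l-1}},
\]
with either choice of sign. Then $h$ is the order of a Hadamard matrix, and
\begin{equation}\label{eq:h}
 2gwq^2\mid h\quad\text{and}\quad R^2=q^2c^2wz^{2^l}.
\end{equation}
The number $4\mu n_0^2s(q-s)$ does not depend on $l$, and all its prime factors
divide $h_0$. Also, $h_0^{2^{l-1}}$ divides $R$. Hence we can fix $l$ so large
that
\begin{equation}\label{eq:div}
 2\Lambda s(q-s)\mid R.
\end{equation}

Put $\Sigma_\eps=S_\eps\otimes J_{wq^2}$.

\begin{lem}\label{lem:W}
Let $\eps\in\{-1,0,1\}$. For every sufficiently large multiple $a$ of
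$\mu n_0$, there is an array $W_\eps(a)$ of norm $R^2$, partitioned into
$2a\times2a$ square blocks, with the following properties.
\begin{enumerate}
\item[\rm(i)] Each diagonal block has support $\Sigma_\eps$, and its nonempty
entries have size $s+\eps$.
\item[\rm(ii)] All other nonempty entries have size $s$.
\item[\rm(iii)] The support is symmetric and contains the diagonal. Its row
sums are equal and do not depend on $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\le i<l$. By Lemma~\ref{lem:product}(i), thin arrays $T$ of norm
$z^{2^i}$ exist in all large orders divisible by $\mu_1$. The arrays
$T\circ I_1$ are thin of norm $q^2(z^{2^i}+1)$, and their orders include all
large multiples of $\mu$. Using Lemma~\ref{lem:product}(i) again, we obtain
thin arrays $T'$ of norm
\[
 (z-1)q^{2(z-2)}\prod_{i=0}^{l-1}q^2\bigl(z^{2^i}+1\bigr)
 =w\bigl(z^{2^l}-1\bigr)
\]
in all large orders divisible by $\mu$. Take $T'$ of order $a/n_0$, and put
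\[
 W_\eps(a)=(B_0\otimes T')\circ(B_\eps\otimes F_w).
\]
By Lemma~\ref{lem:circ} and~\eqref{eq:h}, its norm is
\[
 q^2\bigl(c^2w(z^{2^l}-1)+c^2w\bigr)=R^2.
\]
Properties (i), (ii) and the first part of (iii) are read off
from~\eqref{eq:circ}. The last part follows from (i), (ii)
and~\eqref{eq:parseval}.
\end{proof}

\subsection{Packings}

A \emph{packing} of order $n$ is a collection of arrays of norm $R^2$, each
placed in the $n\times n$ grid by injections of its rows and columns, such that
no cell receives two nonempty entries. An array \emph{uses} the rows and
columns in which it is placed. A cell is \emph{covered} if it receives a
nonempty entry, and the packing is \emph{complete} if all cells are covered.
The \emph{excess} of the packing is the $n\times n$ integer matrix with entry
$|D|-s$ in a cell covered by $D$, and with entry $0$ in an uncovered cell.

\begin{lem}\label{lem:count}
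Suppose that the excess of a packing is an $R$-matrix. If a row or column is
used by $d$ arrays and contains $\Delta$ covered cells, then
\begin{equation}\label{eq:count}
 s(q-s)\Delta=R^2\bigl((q-1)d+1\bigr)-(q-2s)R.
\end{equation}
\end{lem}

\begin{proof}
Let $e$ run over the entries of the excess in these $\Delta$ cells. Then
$\sum e=R$ and $\sum e^2=R^2$. From~\eqref{eq:parseval}, we obtain
\[
 d(q-1)R^2=\sum(s+e)(q-s-e)=s(q-s)\Delta+(q-2s)R-R^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:special}
There is an integer $d_0$ with the following property. For every sufficiently
large multiple $n$ of $\Lambda$, there is a packing of order $n$ whose excess
is an $R$-matrix and in which every row and column is used by exactly $d_0$
arrays.
\end{lem}

\begin{proof}
We first construct an $R$-matrix with large constant submatrices, using
rank-one blocks as in Kharaghani~\cite{Kh}. Let
$\mathbf h_0,\ldots,\mathbf h_{h-1}$ be the rows of a Hadamard matrix of order
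$h$, where $\mathbf h_0$ is the all-ones row. By~\eqref{eq:div} and
Lemma~\ref{lem:product}(ii), there is an $(R/h)$-matrix $M$ of any large order
$L_1$. Let $Z$ be the permutation matrix of a cycle of any length $L_2\ge h$.
Put
\[
 E=\sum_{i=0}^{h-1}Z^i\otimes M\otimes\mathbf h_i^T\mathbf h_i.
\]
The summands have disjoint supports. The first has row sums $R$, and the others
have row sums $0$. Moreover,
\[
 EE^T=(R/h)^2I\otimes h\sum_{i=0}^{h-1}\mathbf h_i^T\mathbf h_i=R^2I.
\]
Thus $E$ is an $R$-matrix of order $hL_1L_2$.

Each block $\pm\mathbf h_i^T\mathbf h_i$ splits into four constant submatrices
of order $h/2$. By~\eqref{eq:h} and Lemma~\ref{lem:tile}, a grid of this order
can be tiled with copies of $\Sigma_1$, and also with copies of $\Sigma_{-1}$.
Hence, for $\eps=\pm1$, the cells where $E$ equals $\eps$ can be tiled with
copies of $\Sigma_\eps$. Number all these copies by $\beta=1,\ldots,K$. Let
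copy $\beta$ have sign $\eps(\beta)$ and injections $\sigma_\beta$ and
$\tau_\beta$. If $\delta_\eps$ is the row sum of $\Sigma_\eps$, then each row
and each column of $E$ meets exactly
\[
 d_0=\frac{R^2+R}{2\delta_1}+\frac{R^2-R}{2\delta_{-1}}
\]
copies.

Now take $a=\mu n_0L_3$ with $L_3$ large, and any $L_4>2aK$. Index the rows and
columns of a new grid by
\[
 \{1,\ldots,2a\}\times\ZZ_{L_4}\times\{1,\ldots,hL_1L_2\}.
\]
Write an index of $W_\eps(a)$ as $(i,t)$, where $i\in\{1,\ldots,2a\}$ specifies
the block and $t$ is an index of $\Sigma_\eps$. For each $\beta$ and each
$\xi\in\ZZ_{L_4}$, place the array $W_{\eps(\beta)}(a)$ by sending
\[
 \text{row }(i,t)\text{ to }(i,\xi+\beta i,\sigma_\beta(t))
 \quad\text{and}\quad
 \text{column }(i,t)\text{ to }(i,\xi+\beta i,\tau_\beta(t)).
\]

Consider the cells with row $(i,\zeta,\cdot)$ and column $(i',\zeta',\cdot)$.
If $i\ne i'$, the equations $\zeta=\xi+\beta i$ and $\zeta'=\xi+\beta i'$ have
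at most one solution $(\beta,\xi)$, because $L_4>2aK$. So at most one array
meets these cells, and its nonempty entries there have size $s$. If $i=i'$ and
$\zeta\ne\zeta'$, no array meets them. If $i=i'$ and $\zeta=\zeta'$, there is
exactly one $\xi$ for each $\beta$. In this case, every cell with a nonzero
entry $\eps$ of $E$ is covered exactly once, by a set of size $s+\eps$, and no
other cell is covered.

We therefore have a packing with excess $I\otimes E$, in which every row and
column is used by $d_0$ arrays. Its order is $2\mu n_0hL_1L_2L_3L_4$. Carry out
the construction twice, using eight distinct large primes for the numbers
$L_i$. The two orders have greatest common divisor $2\mu n_0h$, which divides
$\Lambda$. Direct sums of these two packings give all the required orders.
\end{proof}

For $j\ge1$, put
\begin{equation}\label{eq:P}
 m=q^j,\quad d=\frac{m-1}{q-1}\quad\text{and}\quad
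 P=\frac{R(Rm-q+2s)}{s(q-s)}.
\end{equation}
By~\eqref{eq:div}, $P$ is a multiple of $2\Lambda$. For either sign of $R$, we
have $P\to\infty$ as $j\to\infty$.

\begin{lem}\label{lem:complete}
For all sufficiently large $j$, there is a complete packing of order $P$ whose
excess is an $R$-matrix. Every row and column of it is used by exactly $d$
arrays.
\end{lem}

\begin{proof}
Let $\cP$ be a packing of order $P/2$ given by Lemma~\ref{lem:special}. Each of
its rows and columns has $\Delta$ covered cells, where $\Delta$ is determined
by $d_0$ through~\eqref{eq:count}.

The orders of the arrays $W_0(a)$ are the large multiples of $2\mu n_0^2wq^2$,
and this number divides $\Lambda$. Fix two of these arrays, with consecutive
values of $a/(\mu n_0)$. For large $j$, some direct sum $W$ of copies of them
has order $P/2$. By~\eqref{eq:parseval}, each row and column of $W$ has
\[
 p=\frac{(q-1)R^2}{s(q-s)}
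\]
nonempty entries, all of size $s$.

We form three packings of order $P$. The packing $\cP_1$ has $\cP$ in the upper
right quarter of the grid and its transpose in the lower left quarter. The
packings $\cP_2$ and $\cP_3$ consist of the single arrays
\[
 \begin{pmatrix}W&O\\O&W\end{pmatrix}
 \quad\text{and}\quad
 \begin{pmatrix}O&W\\W^T&O\end{pmatrix},
\]
respectively. The excess of $\cP_1$ is an $R$-matrix, and the other two have
zero excess. In each of the three, the set of covered cells is symmetric. The
packing $\cP_2$ covers the whole diagonal, while $\cP_1$ and $\cP_3$ cover no
diagonal cell.

The covered cells off the diagonal thus define regular graphs
$\Gamma_1,\Gamma_2,\Gamma_3$ on $P$ vertices, of degrees $\Delta$, $p-1$ and
$p$. These degrees, and the orders of the components of $\Gamma_3$, are bounded
independently of $j$. Comparing~\eqref{eq:count} with~\eqref{eq:P}, we find
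$P-\Delta=p(d-d_0)$, that is,
\[
 \Delta+(p-1)+(d-d_0-1)p=P-1.
\]
By Theorem~\ref{thm:EJ}, for large $j$ the graph $K_P$ decomposes into one copy
of $\Gamma_1$, one copy of $\Gamma_2$ and $d-d_0-1$ copies of $\Gamma_3$.

For each copy, take the corresponding packing and relabel its rows and columns
by the vertex bijection of that copy. The union of these packings covers every
cell exactly once. Its excess is the relabelled excess of $\cP_1$. The last
assertion follows from Lemma~\ref{lem:count} and~\eqref{eq:P}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

It remains to turn a complete packing into an incidence matrix.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $j$ be large. Take the packing of Lemma~\ref{lem:complete}, and let $E$ be
its excess. Put $V=\FF_q^j$, and choose a set $\mathcal F$ of $d$ nonzero linear
forms on $V$, no two of them proportional. Every nontrivial character of $V$
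has the form $\xi\mapsto\chi(f(\xi))$ for exactly one pair $(\chi,f)$ with
$f\in\mathcal F$.

For each row $i$, choose a bijection $A\mapsto f_{i,A}$ from the $d$ placed
arrays using this row to $\mathcal F$. For each column $i'$, choose such a
bijection $A\mapsto f'_{i',A}$. Let $X=\{1,\ldots,P\}\times V$. We define a
$(0,1)$-matrix $N$ with rows and columns indexed by $X$. If the cell $(i,i')$
is covered by the entry $D$ of the array $A$, we let
\[
 N_{(i,\xi),(i',\xi')}=1\iff f'_{i',A}(\xi')-f_{i,A}(\xi)\in D.
\]
Put $Q=qN-sJ$. Fourier inversion on $G$ gives
\begin{equation}\label{eq:Q}
 Q_{(i,\xi),(i',\xi')}
 =E_{ii'}+\sum_\chi
 \chi\bigl(f_{i,A}(\xi)\bigr)\,\chi(D)\,
 \overline{\chi\bigl(f'_{i',A}(\xi')\bigr)}.
\end{equation}

Let $\Phi$ be the following matrix with rows indexed by $X$. For each $i$, it
has a column equal to $1$ on $\{i\}\times V$ and to $0$ elsewhere. For each
triple $(i,A,\chi)$ such that $A$ uses row $i$, it has a column equal to
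$\chi(f_{i,A}(\xi))$ at $(i,\xi)$ and to $0$ outside $\{i\}\times V$. Define
$\Psi$ in the same way from the forms $f'_{i',A}$. For each $i$, every
character of $V$ occurs exactly once. Hence $\Phi$ and $\Psi$ are square, and
$\Phi^*\Phi=\Psi^*\Psi=mI$.

Since each cell is covered exactly once, \eqref{eq:Q} says that
\[
 Q=\Phi\Bigl(E\oplus\bigoplus_{A}\bigoplus_{\chi}\chi(A)\Bigr)\Psi^*,
\]
where $A$ runs over the arrays of the packing. The middle factor is $R$ times a
unitary matrix. As $Q$ is real, we obtain
\[
 Q^TQ=R^2m^2I.
\]
Summing~\eqref{eq:Q} over a row or a column, we see that all row and column
sums of $Q$ equal $Rm$.

Put $v=Pm$ and $u=Rm/q$. Then $N=(Q+sJ)/q$ has all row and column sums equal
to $k=\rho v+u$, and $N^TN-u^2I$ is a multiple of $J$. The diagonal entries of
$N^TN$ equal $k$, so
\[
 N^TN=u^2I+(k-u^2)J.
\]
Thus $N$ is the incidence matrix of a symmetric $2$-$(v,k,k-u^2)$ design.
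By~\eqref{eq:P},
\[
 v=\frac{qu(qu-q+2s)}{s(q-s)}=\frac{u(u-1+2\rho)}{\rho(1-\rho)},
\]
and the other two formulas in~\eqref{eq:par} follow. This holds for
$u=Rq^{j-1}$ with either sign of $R$ and all sufficiently large $j$, which
proves the theorem.
\end{proof}

\section{Other parameter sets}\label{sec:other}

Repeating every block of a symmetric design gives a quasi-symmetric design.
Hence Corollary~\ref{cor:dense} also holds for quasi-symmetric designs, when
repeated blocks are allowed as in~\cite{N}. These designs are not exceptional,
and we have not been able to prove the corresponding statement for exceptional
ones. The method also says nothing about individual open cases, such as the
case $2$-$(45,18,34)$ raised in~\cite{H}.

We close with further exceptional designs. The known infinite families include
the subspaces of codimension $2$ in a projective space and several families
with $k/v\to1/2$ (see~\cite[Section~8.5]{BVM} and~\cite{FJMP}). The first of
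these extends to every codimension. This is a short deduction from~\cite{KSS}
and the known duality of subspace designs~\cite{BKW}, but we have not found it
recorded. Write $[n]=(q^n-1)/(q-1)$.

\begin{thm}
Let $q$ be a prime power and let $t\ge3$. For all sufficiently large
$n\equiv1\pmod{t(t-1)}$, there is an exceptional quasi-symmetric
\[
 2\text{-}\Bigl([n],\ [n-t],\ \frac{[n-t][n-t-1]}{[t][t-1]}\Bigr)
\]
design with intersection numbers $[n-2t]$ and $[n-2t+1]$.
\end{thm}

\begin{proof}
Keevash, Sah and Sawhney~\cite{KSS} proved the following for fixed $q,t$ and
large $n$. If $[t-1]\mid[n-1]$ and $[t][t-1]\mid[n][n-1]$, then there is a set
$\cU$ of $t$-dimensional subspaces of $\FF_q^n$ containing each
$2$-dimensional subspace exactly once. Both conditions hold here, since $[t]$
and $[t-1]$ are coprime divisors of $[n-1]$.

Take the hyperplanes of $\FF_q^n$ as points. For each $U\in\cU$, take as a
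block the $[n-t]$ hyperplanes containing $U$. Two members of $\cU$ span a space
of dimension $2t$ or $2t-1$, which gives the stated intersection numbers.

Let $N$ be the incidence matrix of this structure. Let $N_1$ be the incidence
matrix of $\cU$ against the $1$-dimensional subspaces, and let $N_2$ be that of
the $1$-dimensional subspaces against the hyperplanes. Then
\[
 N_1N_2=[t-1]J+q^{t-1}N.
\]
Both $N_1$ and $N_2$ are incidence matrices of $2$-designs. Hence $N^TN$ is a
linear combination of $I$ and $J$, and we have a $2$-design. The value of
$\lambda$ follows from $b=[n][n-1]/([t][t-1])$. Since $b>v$, both intersection
numbers occur.

For large $n$, we have $k-y>0$, $y-x>1$ and
\[
 r-\lambda=q^{n-t-1}\frac{[n-t]}{[t-1]}>k-x.
\]
These three inequalities are preserved by complementation. The first excludes
multiples of symmetric designs. The second excludes Steiner systems and
residuals of biplanes. The third excludes strongly resolvable designs, which
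satisfy $r-\lambda=k-x$ (see~\cite{SS}).
\end{proof}

\appendix
\section{Proof of the cancellation identity}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
On $\FF_q^2$, let $Q_1$ be the norm form of $\FF_{q^2}$ over $\FF_q$, and let
$Q_2(\zeta)=\zeta_1\zeta_2$. The form $Q_1$ takes the value $0$ once and every
other value $q+1$ times. The form $Q_2$ takes the value $0$ exactly $2q-1$
times and every other value $q-1$ times. Hence, for every $\chi$,
\begin{equation}\label{eq:gauss}
 \sum_\zeta\chi(Q_1(\zeta))=-q\quad\text{and}\quad
 \sum_\zeta\chi(Q_2(\zeta))=q.
\end{equation}
The bilinear forms $b_i(\xi,\zeta)=Q_i(\xi+\zeta)-Q_i(\xi)-Q_i(\zeta)$ are
nondegenerate in every characteristic. So there is a linear bijection $\theta$
of $\FF_q^2$ with $b_2(\theta\xi,\zeta)=b_1(\xi,\zeta)$ for all $\xi,\zeta$.

Define thin arrays indexed by $\FF_q^2$, whose $(\xi,\zeta)$-entries consist of
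the elements
\begin{align*}
 U_1(\xi,\zeta)&=Q_1(\zeta+\xi),&
 U_3(\xi,\zeta)&=b_1(\xi,\zeta)-Q_1(\xi),\\
 U_2(\xi,\zeta)&=Q_2(\zeta+\theta\xi),&
 U_4(\xi,\zeta)&=b_2(\xi,\zeta)-Q_2(\xi).
\end{align*}
In each array, the difference of two distinct rows is a nonconstant affine
function of $\zeta$. Hence each array has norm $q^2$. Furthermore,
\begin{align*}
 U_1(\xi,\zeta)-U_3(\xi',\zeta)&=Q_1(\zeta+\xi-\xi')+b_1(\xi,\xi'),\\
 U_2(\xi,\zeta)-U_4(\xi',\zeta)&=Q_2(\zeta+\theta\xi-\xi')+b_1(\xi,\xi').
\end{align*}
By~\eqref{eq:gauss}, the $(\xi,\xi')$-entries of $\chi(U_1)\chi(U_3)^*$ and
$\chi(U_2)\chi(U_4)^*$ are $-q\chi(b_1(\xi,\xi'))$ and $q\chi(b_1(\xi,\xi'))$,
respectively. Their sum is zero.
\end{proof}

\end{document}
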